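\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bK}{\mathbb{K}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\frakB}{\mathfrak{B}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Moda}{\mathrm{Mod}^{\mathrm{a}}}
\newcommand{\Modac}{\mathrm{Mod}^{\mathrm{a}}_{\mathrm{c}}}
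\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\MS}{\mathrm{SS}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator*{\colim}{colim}

\title{Tamarkin categories of cone fields\\ and Novikov path categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the equivariant Tamarkin category of a locally Lipschitz field of proper convex cones on a manifold is equivalent to the category of complete almost modules over the chains on timelike paths. On the real line, this is Kuwagaki's comparison with the Novikov ring. The theorem also covers every proper convex cone with nonempty interior and every subgroup of $\bR^n$, as well as fiberwise convex domains in cotangent bundles. The Lipschitz condition cannot be weakened to a H\"older condition.
\end{abstract}

\section{Introduction}
\subsection{Main result}
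The positive half-line enters Tamarkin's theory~\cite{Tam} in three ways.
\begin{enumerate}
\item It is the set of codirections $\tau>0$ at which sheaves on $X\times\bR_t$ are microlocalized.
\item It is the set of positive exponents of the Novikov ring $\Lambda_0$.
\item It is the set of homotopy classes of forward-moving paths in $\bR_t$, up to translation.
\end{enumerate}
Kuwagaki~\cite{Kuw} compared (1) with (2): the $\bR$-equivariant Tamarkin category almost embeds into sheaves of $\Lambda_0$-modules on $X$. He extended this to $\bR^n$-equivariant sheaves and simplicial cones in $\bR^n$, and suggested that the restrictions on the cone and on the group should be removable. In this paper we use (3) to define the Novikov ring. This removes both restrictions. It also allows us to replace $\bR^n$ by any manifold, and to let the cone vary from point to point.

Let $\bK$ be a field and let $X$, $M$ be manifolds. A \emph{cone field} is a closed subset $\lambda\subset T^*M$ whose fibers are convex cones containing $0$ and no line. Let a discrete group $\bG$ act on $M$ by diffeomorphisms preserving $\lambda$. A path in $M$ is \emph{timelike} if the nonzero covectors in $\lambda$ are positive on its velocity. The singular chains on spaces of timelike paths form a dg category $\cA^\bG$. Paths of positive duration span an idempotent ideal, which gives a category $\Moda(\cA^\bG)$ of almost modules. The length of paths, for a complete Riemannian metric, gives a notion of completion and a full subcategory $\Modac(\cA^\bG)$ of complete almost modules. If $\bG$ preserves the metric, we can also complete $\cA^\bG$ itself, and we obtain the \emph{Novikov path category} $L_0^\bG$. The definitions are in Sections~\ref{sec:paths} and~\ref{sec:almost}.

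Let $\Omega$ be the fiberwise interior of $\lambda$. When $\Omega$ is open, the equivariant Tamarkin category of $\lambda$ is
\[
\mu^\bG_\lambda(T^*X):=\Sh^\bG(X\times M)\big/\{F\mid \MS(F)\cap(T^*X\times\Omega)=\emptyset\}.
\]

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item For every cone field $\lambda$, there is an equivalence
\[
\Sh^\bG_{T^*X\times\lambda}(X\times M)\simeq\Sh(X,\Moda(\cA^\bG)).
\]
\item If $\lambda$ is locally Lipschitz and its fibers have nonempty interior, there is an equivalence
\[
\mu^\bG_\lambda(T^*X)\simeq\Sh(X,\Modac(\cA^\bG)).
\]
\item If moreover $\bG$ preserves the metric, there is a fully faithful functor
\[
\mu^\bG_\lambda(T^*X)\hookrightarrow\Sh(X,\Mod(L_0^\bG)).
\]
Its image consists of the sheaves whose sections are saturated and complete modules.
\end{enumerate}
\end{theorem}

For $M=\bG=\bR$ and $\lambda=\{\tau\ge0\}$ we have $L_0^\bG\simeq\Lambda_0$, and (3) gives the main theorem of~\cite{Kuw} with a genuine embedding in place of an almost embedding. No causality condition is imposed: there may be closed timelike curves, and there need not be a time function. The description of the Tamarkin quotient by completion fails for H\"older cone fields of any exponent less than $1$ (Proposition~\ref{prop:holder}).

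\begin{remark}
We describe the earlier work that is closest to ours.
\begin{enumerate}
\item The link with almost modules was found by Vaintrob~\cite{Vai} and, independently, by Kuwagaki~\cite{Kuw}. Kuwagaki--Zhang~\cite{KZ} proved the genuine monoidal equivalence on the line; see also Scholze~\cite{Scholze}. They also proved Vaintrob's equivalence for sheaves on a vector space with microsupport in a polyhedral fan. For a constant cone, Theorem~\ref{thm:main}(1) is essentially known from these works and from \cite[Proposition 5.2.3]{KS}, \cite{BP}. To our knowledge, (1) is new for general cone fields, and (2) and (3) are new beyond constant simplicial cones. We do not treat non-convex fans or monoidal structures, so we do not recover all of~\cite{KZ}.
\item Sheaves on manifolds with a cone field were studied by Jubin--Schapira~\cite{JS}. Schapira~\cite{Sch} studies the extension to this setting of the description of~\cite{KS} by the $\gamma$-topology. That topology records which points are joined by timelike paths, whereas $\cA^\bG$ records the chains on the spaces of such paths. The model for this is the description of constructible sheaves by exit paths~\cite[Appendix A]{HA}.
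\item For the unit codisk bundle, Zhang~\cite{Z1} related microlocal projectors to length-filtered loop spaces. Guillermou--Viterbo--Zhang~\cite{GVZ} note that the endomorphisms of a wrapped cotangent fiber compute the homology of length-filtered based loop spaces, and prove that iterated cones of wrapped fibers are dense. Our generators are wrapped skyscrapers in the sense of Kuo~\cite{Kuo}. We also use the lenses of Guillermou--Viterbo~\cite{GV} and the K\"unneth formulas of Zhang~\cite{Z2}.
\end{enumerate}
\end{remark}

\subsection{What does the theorem give?}
\subsubsection{Novikov rings in several variables}
Let $\gamma\subset\bR^n$ be any closed convex cone with nonempty interior and no line, and let $\bG\subset\bR^n$ be any subgroup. Theorem~\ref{thm:flat} describes the corresponding Tamarkin category by Novikov series with exponents in $\gamma$. This settles the question raised in~\cite{Kuw}. The answer needs a new notion of completeness: for a round cone, derived completeness in the sense used in~\cite{Kuw} is too weak (Proposition~\ref{prop:round}).

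\subsubsection{Symplectic geometry}
Abouzaid~\cite{Ab} described the wrapped Fukaya category of a cotangent bundle by chains on the based loop space. Theorem~\ref{thm:finsler} is a sheaf-theoretic counterpart over the Novikov ring. It identifies the Tamarkin category of a fiberwise convex domain with complete almost modules over the Rees construction of the length-filtered path category.

\subsection*{Notation}
Categories of sheaves and modules are unbounded derived $\infty$-categories over $\bK$. Tensor products, Homs, limits and colimits in them are derived. The results of~\cite{KS} that we use hold for unbounded complexes by~\cite{RS}; see \cite[\S3]{Z2}. Modules are right modules, that is, contravariant functors, unless we say otherwise. Equivariant objects are homotopy fixed points. We write $C_*$ for singular chains with coefficients in $\bK$, $\bD$ for Verdier duality, and $n=\dim M\geq1$. We write $\Sh_Z$ for the sheaves with microsupport in $Z$.

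\section{Novikov path categories}\label{sec:paths}
In this section we define the path category and prove the facts about path spaces that we need.

\subsection{Definition}
Let $\lambda$ be a cone field on $M$, and set
\[
\Theta:=\{(x,v)\in TM\mid \xi(v)>0\text{ for all }\xi\in\lambda_x\setminus\{0\}\}.
\]
This set is open. Its fibers are nonempty convex cones, and $\lambda_x=\{\xi\mid\xi\ge0\text{ on }\Theta_x\}$.

A \emph{timelike path} of duration $d>0$ is a $C^1$ map $h\colon[0,d]\to M$ whose velocity $\dot h$ lies in $\Theta$. We topologize such paths by regarding $\dot h$ as a Moore path in $\Theta$, and we set $s(h):=h(0)$. For $a,b\in\Theta$, let $E_b$ be the space of timelike paths with $\dot h(d)=b$, and let $P(a,b)\subset E_b$ be the subspace where $\dot h(0)=a$. Concatenation
\[
E_a\times P(a,b)\to E_b,\qquad (h,h')\mapsto h*h'
\]
is continuous and associative, and it commutes with $s$. Restrictions $h|_{[u,u']}$ are reparametrized to start at time $0$.

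We fix a \emph{base set} $D\subset\Theta$. By this we mean a nonempty $\bG$-stable union of sets $v(D_v)$, where $v$ is a continuous section of $\Theta$ and $D_v$ is dense in $M$. One can always take $D=\Theta$. If $\bG$ preserves a section $v$, one can take $D=v(M)\cong M$. We also fix a complete Riemannian metric and write $\ell(h)$ for the length of $h$.

\begin{definition}
The dg category $\cA$ has object set $D$ and morphisms
\[
\cA(a,b):=\delta_{ab}\,\bK\cdot\mathrm{id}\oplus\frakm(a,b),\qquad \frakm(a,b):=C_*P(a,b),
\]
with the Pontryagin product. For $r\ge0$, the chains on $\{\ell>r\}$ form an ideal $\frakm(r)$. The dg category $\cA^\bG$ has the same objects, and $\cA^\bG(a,b):=\bigoplus_{g\in\bG}\cA(a,gb)$. If $\bG$ preserves the metric, we set
\[
L_0^\bG(a,b):=\lim_{r\to\infty}\bigoplus_{g\in\bG}(\cA/\frakm(r))(a,gb).
\]
\end{definition}

An $\cA^\bG$-module is the same as a $\bG$-equivariant $\cA$-module. Reversing paths replaces $(\lambda,D,\cA)$ by $(-\lambda,-D,\cA^{\mathrm{op}})$, so each statement below has a time-reversed version.

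\begin{example}
Let $M=\bG=\bR$, $\lambda=\{\tau\ge0\}$ and $D=\bR\times\{\partial_t\}$. Then $P(x,y)$ is contractible for $x<y$ and empty otherwise (see Section~\ref{sec:flat}). Hence $\cA^\bG\simeq\bK[\bR_{\ge0}]$ and $L_0^\bG\simeq\Lambda_0$. More generally, let $M=\bG$ be a Lie group, with left-invariant $\lambda$, $v$ and metric. Then $L_0^\bG$ is equivalent to a dg algebra, a noncommutative Novikov ring.
\end{example}

\begin{example}
If $\lambda$ is the zero section, every $C^1$ path is timelike. Theorem~\ref{thm:main}(1) is then the description of local systems by chains on path spaces.
\end{example}

\subsection{Deforming paths}
For a continuous function $f\colon M\to[0,1]$ and $\rho\in\bR$, set
\begin{equation}\label{eq:O}
\ell_f(h):=\int f(h(u))\,|\dot h(u)|\,du,\qquad O_b:=\{h\in E_b\mid\ell_f(h)>\rho\},\qquad O(a,b):=O_b\cap P(a,b).
\end{equation}
The set $O_b$ is open in $E_b$, and equals $E_b$ if $\rho<0$. The chains $C_*O(a,b)$ form an ideal of $\cA$.

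A \emph{ray} from $x$ is a timelike path $c$ with $c(0)=x$, together with a decreasing sequence $u_m\to0$ such that $a_m:=\dot c(u_m)\in D$. The pieces of $c$ give morphisms $a_{m+1}\to a_m$ of $\cA$.

\begin{lemma}\label{lem:ray}
There is a ray from every point of $M$. For every $a\in D$ there is a ray with $\dot c(0)=a$.
\end{lemma}
\begin{proof}
Choose $v(D_v)\subset D$, containing $a$ in the second case. Work in a chart centered at the starting point. Put $u_m=2^{-m}$, and choose $x_m\in D_v$ with $|x_m-u_mv(0)|\le u_m^2$. On $[u_{m+1},u_m]$, let $c$ be the cubic from $x_{m+1}$ to $x_m$ with end velocities $v(x_{m+1})$ and $v(x_m)$. Then $\dot c(u)\to v(0)$ as $u\to0$. So $c$ is $C^1$ and timelike near $0$.
\end{proof}

\begin{lemma}\label{lem:straight}
Let $Y$ be a subset of a chart, and let $c_x\colon[0,\delta]\to M$, $x\in Y$, be a continuous family of timelike paths with $c_x(0)=x$. Let $Z$ be either $O_b\cap s^{-1}(Y)$ or its subspace where $\dot h(0)=\dot c_{h(0)}(0)$. Let $Z_\epsilon\subset Z$ consist of the concatenations $c_x|_{[0,\epsilon]}*h$ with $x\in Y$ and $h\in O_b$. Then $Z_\epsilon$ grows as $\epsilon$ decreases, and
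\[
\colim_{\epsilon\to0}H_*(Z_\epsilon)\cong H_*(Z).
\]
\end{lemma}
\begin{proof}
The first assertion is clear. Take a relative cycle of $(Z,Z_{\epsilon_0})$, carried by a compact set $Q\subset Z$. For small $\eta<\epsilon_0$, choose a smooth function $\chi\colon[0,\infty)\to[0,1]$ which equals $1$ on some interval $[0,\epsilon]$, vanishes on $[\eta,\infty)$, and satisfies $|u\chi'(u)|\le\eta$. This is possible because $\int_0^\eta du/u=\infty$. For $h\in Q$ and $\theta\in[0,1]$, modify $h$ on $[0,\eta]$ by
\[
h^\theta(u):=h(u)+\theta\chi(u)\bigl(c_{h(0)}(u)-h(u)\bigr).
\]
Its velocity is a convex combination of $\dot h(u)$ and $\dot c_{h(0)}(u)$, plus an error $O(u\chi'(u))=O(\eta)$. The convex combinations of $\dot h(0)$ and $\dot c_{h(0)}(0)$, for $h\in Q$, form a compact subset of the open set $\Theta$. Hence $h^\theta$ is timelike if $\eta$ is small. For small $\eta$ we also have $h|_{[\eta,d]}\in O_b$ for all $h\in Q$. So $h^\theta\in Z$ and $h^1\in Z_\epsilon$. The homotopy is stationary on $Z_{\epsilon_0}$, so the cycle vanishes in $H_*(Z,Z_\epsilon)$.
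\end{proof}

\begin{lemma}\label{lem:product}
Each $x\in M$ has a coordinate ball $B_0$ with an open embedding $O_b\cap s^{-1}(B_0)\hookrightarrow\widetilde Z\times B_0$ over $B_0$, for some space $\widetilde Z$. Put $Z:=O_b\cap s^{-1}(x)$.
\begin{enumerate}
\item A map from a compact space $Q$ to $Z$ extends to a map $Q\times B\to O_b$ over a small ball $B\ni x$. Any two extensions are homotopic over $M$ after shrinking $B$.
\item Extending cycles in this way gives an isomorphism $H_j(Z)\cong H_{j+n}(O_b,O_b\setminus Z)$.
\item Let $\kappa$ be a local section of $s$, and let $u\mapsto h_u$ be a path in $O_b$ with $h_0=\kappa(x)$. For small $u$, the points $h_u$ and $\kappa(s(h_u))$ are joined by a path in a fiber of $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $x=0$ in the chart. Choose a smooth family $g_z$, $z\in B_0$, of diffeomorphisms of $M$ with $g_0=\mathrm{id}$ and $g_z(0)=z$. Choose a smooth function $\chi\colon[0,1]\to[0,1]$ with $\chi(0)=1$ which vanishes near $1$. Let $\widetilde Z$ be the space of all $C^1$ paths starting at $x$ with final velocity $b$. The map
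\[
(h,z)\mapsto\bigl(u\mapsto g_{\chi(u/d)z}(h(u))\bigr)
\]
is a homeomorphism from $\widetilde Z\times B_0$ to the space of all $C^1$ paths starting in $B_0$ with final velocity $b$. The paths in $O_b$ form an open subset.

In (1), an extension has the form $(\phi(q,z),z)$. It is homotopic to $(\phi(q,0),z)$ through $(\phi(q,\theta z),z)$, and these maps land in $O_b$ if $B$ is small. The proof of (3) is the same. For (2), the set $O_b\cap(Z\times B_0)$ is an open neighborhood of $Z\times0$ both in $O_b$ and in $Z\times B_0$. Now apply excision and the K\"unneth formula.
\end{proof}

\section{Almost modules and complete modules}\label{sec:almost}
We adapt the language of~\cite{GR} to $\cA$. In this section and the next two, tensor products of modules are over $\cA$.

\begin{definition}
An $\cA$-module $N$ is \emph{almost zero} if every timelike path $h\in P(a,b)$, with $a,b\in D$, induces the zero map $H^*N(b)\to H^*N(a)$. A morphism is an \emph{almost isomorphism} if its cone is almost zero. We call $N$ \emph{saturated} if $N\to\Hom(\frakm,N)$ is an isomorphism.
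\end{definition}

\begin{lemma}\label{lem:almost}
The following are equivalent: (i) $N$ is almost zero; (ii) $\colim_mN(a_m)=0$ for every ray; (iii) $N\otimes\frakm=0$. In this case, $\Hom(N'\otimes\frakm,N)=0$ for every module $N'$.
\end{lemma}
\begin{proof}
Take a ray with $\dot c(0)=a\in D$. Lemma~\ref{lem:straight}, with $Y$ a point and fixed initial velocity, gives the first isomorphism below. Time reversal gives the second, for a backward ray $(b_m)$ ending at $b\in D$:
\begin{equation}\label{eq:flat}
\frakm(a,-)\simeq\colim_m\cA(a_m,-),\qquad\frakm(-,b)\simeq\colim_m\cA(-,b_m).
\end{equation}
Thus $(N\otimes\frakm)(a)\simeq\colim_mN(a_m)$, and (i)$\Rightarrow$(ii)$\Rightarrow$(iii) follows. If (iii) holds, then $N\simeq N\otimes\cA/\frakm$, on which $\frakm$ acts by zero. This gives (i).

For almost zero $N$, we have $\Hom(\frakm(-,b),N)=\lim_mN(b_m)=0$, since the transition maps vanish on cohomology. The last assertion follows, because representable modules generate under colimits and shifts.
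\end{proof}

\begin{definition}
The \emph{completion} of $N$ is
\[
\widehat N:=\lim_{r\to\infty}N\otimes\cA/\frakm(r).
\]
We call $N$ \emph{complete} if $N\to\widehat N$ is an almost isomorphism. For modules over $\cA^\bG$ or $L_0^\bG$, all these adjectives refer to the underlying $\cA$-module. Let $\Moda(\cA^\bG)$ be the quotient of $\Mod(\cA^\bG)$ by the almost zero modules, and let $\Modac(\cA^\bG)$ be the full subcategory of images of complete modules.
\end{definition}

Under the hypotheses of Theorem~\ref{thm:main}(2), Theorem~\ref{thm:complete} will show that completeness is invariant under almost isomorphisms and independent of the metric.

\section{Sheaves and the path category}
In this section $\lambda$ is an arbitrary cone field, and we ignore $\bG$ and $X$.

\subsection{Basics}
We use the following known facts.
\begin{enumerate}
\item[(F1)] For closed conic $Z$, the category $\Sh_Z(M)$ is closed under limits and colimits, and its inclusion has both adjoints \cite[\S4]{Z2}. We write $\iota^*\colon\Sh(M)\to\Sh_\lambda(M)$ for the left adjoint when $Z=\lambda$.
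\item[(F2)] The microsupport can be tested with $C^1$ functions, so it is invariant under $C^1$ diffeomorphisms. Moreover $\MS(\bD F)\subset-\MS(F)$ \cite[Propositions 5.1.1 and 5.4.14]{KS}.
\item[(F3)] Let $J$ be an open interval. A sheaf $F$ on $Y\times J$ has microsupport in $\{\tau\ge0\}$ if and only if $\Gamma_c(\{y\}\times[\alpha,\beta),F)=0$ for all $y\in Y$ and all $\alpha<\beta$ in $J$. This is Tamarkin's convolution criterion \cite{Tam,GS}.
\item[(F4)] The functor $F\mapsto\Gamma_c(-,F)$ is an equivalence from sheaves to cosheaves. Equivalently, every colimit-preserving linear functor $\Sh(M)\to\Mod(\bK)$ is of the form $\Gamma_c(M,-\otimes F)$ for a unique $F$ \cite[Theorem 5.5.5.1]{HA}, \cite{Vol}.
\end{enumerate}
A \emph{box} is a smooth chart $Y\times J$ on which $\partial_t$ is timelike.

\begin{lemma}\label{lem:criterion}
A sheaf $F$ lies in $\Sh_\lambda(M)$ if and only if $\Gamma_c([0,d),h^*F)=0$ for every timelike path $h$. It suffices to check the segments $\{y\}\times[\alpha,\beta]$ in boxes. Similarly, $F\in\Sh_{-\lambda}(M)$ if and only if $\Gamma_c((0,d],h^*F)=0$ for every timelike path $h$.
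\end{lemma}
\begin{proof}
Let $F\in\Sh_\lambda(M)$. By subdividing $[0,d)$, we may work near one time $u$. If $\dot h(u)=0$, then $\lambda$ is the zero section near $h(u)$, because $\Theta$ is open. Then $F$ is locally constant there, and the claim is clear. Otherwise $h$ is locally the $t$-axis of a $C^1$ chart on which $\partial_t$ is timelike, and (F2) and (F3) apply.

Conversely, if $\xi\notin\lambda_x$, there is a box around $x$ with $\xi(\partial_t)<0$. Then (F3) gives $(x,\xi)\notin\MS(F)$. The last assertion is the time-reversed one.
\end{proof}

\begin{lemma}\label{lem:duality}
A sheaf $A$ satisfies $\iota^*A=0$ if and only if $\Gamma_c(M,A\otimes F')=0$ for all $F'\in\Sh_{-\lambda}(M)$.
\end{lemma}
\begin{proof}
The dual of $\Gamma_c(M,A\otimes F')$ is $\Hom(A,\bD F')=\Hom(\iota^*A,\bD F')$. This proves one direction. For the other, take $F'=\bD\iota^*A$. Then this dual is $\Hom(F',F')$, so $F'=0$. Hence $\Gamma_c(U,\iota^*A)=0$ for all open $U$, and $\iota^*A=0$.
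\end{proof}

\subsection{Sheaves of paths}
For any topological space $E$ with a continuous map $s\colon E\to M$, the assignment $U\mapsto C_*(s^{-1}U)$ is a cosheaf. By (F4) it defines a sheaf $\sh E$, with
\[
\Gamma_c(U,\sh E)=C_*(s^{-1}U),\qquad\sh E_x=C_*(E,E\setminus s^{-1}(x)).
\]
This construction is covariant for maps over $M$ and respects homotopies over $M$. For a point $y$ we get the skyscraper $\bK_y$. For an oriented open ball $B\subset M$ we get $\bK_B[n]$.

\begin{lemma}\label{lem:homotopy}
Let $H\colon E\times[0,1]\to M$ be continuous, with each $H(e,-)$ timelike or constant. Then $\iota^*\sh{E\times\{1\}}\to\iota^*\sh{E\times[0,1]}$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $A(E)$ be the cone of $\sh{E\times\{1\}}\to\sh{E\times[0,1]}$. Let $\mathcal K$ be the category of singular simplices $\sigma\colon\Delta^k\to E$, with all continuous maps over $E$ as morphisms. For $U\subset M$ open, the set of singular $l$-simplices of $(\sigma\times\mathrm{id})^{-1}H^{-1}U$ is
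\[
\coprod_{(\tau_1,\tau_2)\colon\Delta^l\to H^{-1}U}\Hom_{\mathcal K}(\tau_1,\sigma).
\]
The homotopy colimit over $\sigma$ of a corepresentable functor is a point. The same reasoning applies to $E\times\{1\}$. So $A(E)\simeq\colim_{\sigma\in\mathcal K}A(\Delta^k)$, and we may assume $E=\Delta^k$.

In this case, Poincar\'e duality gives $A(E)=H_!\bK_S[k+1]$ with $S=\Int\Delta^k\times(0,1]$. Let $F'\in\Sh_{-\lambda}(M)$. By Lemma~\ref{lem:criterion} and base change along $S\to\Int\Delta^k$, we get $\Gamma_c(S,H^*F')=0$. Now apply Lemma~\ref{lem:duality}.
\end{proof}

We use this as follows. Let $R\colon E\times[0,1]\to E$ satisfy $R_0=\mathrm{id}$, and suppose that $H=sR$ is as in the lemma. Then the identity of $\iota^*\sh E$ factors as
\begin{equation}\label{eq:factor}
\iota^*\sh E\to\iota^*\sh{E\times[0,1]}\simeq\iota^*\sh{E\times\{1\}}\xrightarrow{R_1}\iota^*\sh E.
\end{equation}
If $R$ is a strong deformation retraction onto a point $e_0$, then $\iota^*\sh{e_0}\to\iota^*\sh E$ is an isomorphism. Indeed, \eqref{eq:factor} provides a right inverse. By naturality for the inclusion $\{e_0\}\subset E$, it is also a left inverse.

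Let $\bar E_b$ be $E_b$ together with the Moore path $b$ of duration zero.

\begin{proposition}\label{prop:generators}
For $b\in\Theta_y$, we have $\sh{E_b}\in\Sh_\lambda(M)$ and $\sh{E_b}\simeq\sh{\bar E_b}\simeq\iota^*\bK_y$.
\end{proposition}
\begin{proof}
Take a box $Y\times J$, an open set $V\subset Y$, and $\alpha_0<\alpha_1<\alpha<\beta$ in $J$. Put $U=V\times(\alpha_0,\alpha)$ and $U'=V\times(\alpha_0,\beta)$. Then
\[
\Gamma_c(V\times[\alpha,\beta),\sh{E_b})=C_*(s^{-1}U',s^{-1}U).
\]
Apply Lemma~\ref{lem:straight} to $U$ and $U'$, with $c_x(u)=x+u\partial_t$. The right side becomes the colimit of the complexes $C_*(Z_\epsilon(U'),Z_\epsilon(U))$. Paths in $Z_\epsilon(U')$ have initial velocity $\partial_t$. So we can prepend $\partial_t$-segments, moving the initial coordinate $t$ linearly to $\min(t,\alpha_1)$. This homotopy preserves both spaces and ends in $Z_\epsilon(U)$. Hence the complex is acyclic. As $V$ is arbitrary, (F4) and base change give $\Gamma_c(\{y'\}\times[\alpha,\beta),\sh{E_b})=0$ for all $y'\in Y$. By Lemma~\ref{lem:criterion}, $\sh{E_b}\in\Sh_\lambda(M)$.

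Let $U\subset M$ be open. A compact family in $\bar E_b\cap s^{-1}U$ can be pushed into $E_b\cap s^{-1}U$ by extending each path backwards for a short time, along the geodesic with the same initial velocity. This homotopy preserves $E_b$. So $\sh{E_b}\simeq\sh{\bar E_b}$.

Finally, the truncation $R(h,\theta)=h|_{[\theta d,d]}$ is a strong deformation retraction of $\bar E_b$ onto $b$, and Lemma~\ref{lem:homotopy} applies to $sR$. So $\iota^*\bK_y\simeq\iota^*\sh{\bar E_b}=\sh{\bar E_b}$.
\end{proof}

\subsection{Morita functor}
By concatenation, $b\mapsto(U\mapsto C_*(E_b\cap s^{-1}U))$ is a dg functor on $\cA$. It extends to a colimit-preserving functor $\frakB$, with right adjoint $\frakA$:
\[
\frakB\colon\Mod(\cA)\rightleftarrows\Sh_\lambda(M)\colon\frakA,\qquad\frakB(\cA(-,b))=\sh{E_b},\qquad\frakA(F)(b)=\Hom(\sh{E_b},F).
\]
By Proposition~\ref{prop:generators}, $\frakA(F)(b)$ is the costalk of $F$ at the base point of $b$.

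Fix a ray from $x$ and an orientation near $x$. By Lemma~\ref{lem:product}(1), there is a section $\kappa_m\colon B_m\to E_{a_m}$ over a ball around $x$ with $\kappa_m(x)=c|_{[0,u_m]}$. It defines a class $\theta_m\in H^{-n}\sh{E_{a_m}}_x$. By the uniqueness in that lemma, the map $E_{a_{m+1}}\to E_{a_m}$ sends $\theta_{m+1}$ to $\theta_m$. An element of $H^jN(a_m)$ is a map $\cA(-,a_m)\to N[j]$. Applying $\frakB$ and evaluating on $\theta_m$, we obtain a natural map
\begin{equation}\label{eq:stalk}
\colim_mH^jN(a_m)\to H^{j-n}(\frakB N)_x.
\end{equation}

\begin{lemma}\label{lem:stalk}
The map \eqref{eq:stalk} is an isomorphism. Moreover, for $O$ as in \eqref{eq:O}, concatenation induces an isomorphism $\frakB(C_*O(-,b))\simeq\sh{O_b}$.
\end{lemma}
\begin{proof}
Consider the map $\colim_mH_jO(a_m,b)\to H^{-j-n}\sh{O_b}_x$ which sends a cycle $z$ to $\theta_m*z$. Up to sign, it is the composite of the isomorphisms of Lemma~\ref{lem:straight} and Lemma~\ref{lem:product}(2):
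\[
\colim_mH_jO(a_m,b)\cong H_j(O_b\cap s^{-1}(x))\cong H_{j+n}(O_b,O_b\setminus s^{-1}(x)).
\]
Take $O_b=E_b$. Identity morphisms do not contribute to the colimit, so \eqref{eq:stalk} is an isomorphism for representable $N$. Both sides are cohomological functors commuting with sums, so it is an isomorphism for all $N$. Applying this to $N=C_*O(-,b)$ shows that $\frakB N\to\sh{O_b}$ is an isomorphism on every stalk.
\end{proof}

\begin{theorem}\label{thm:closed}
The functor $\frakA$ is fully faithful, and its image consists of the saturated modules. The functor $\frakB$ preserves limits and induces an equivalence $\Moda(\cA)\simeq\Sh_\lambda(M)$. Moreover,
\begin{equation}\label{eq:hom}
\Hom(\frakB N,\frakB N')\simeq\Hom(N\otimes\frakm,N').
\end{equation}
\end{theorem}
\begin{proof}
Let $F\in\Sh_\lambda(M)$, and write $F[E]:=H^j\Hom(\sh E,F)$ for a fixed $j$. For a ball $B\ni x$ we have $F[B]=H^{j-n}(B,F)$. By Lemma~\ref{lem:stalk}, the counit $\frakB\frakA F\to F$ induces on the stalk at $x$ the map
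\[
\colim_mF[E_{a_m}]\xrightarrow{\ \kappa_m^*\ }\colim_{B\ni x}F[B].
\]
We show that it is bijective. Put $x_m=c(u_m)$.

\medskip\noindent\textbf{Step 1: surjectivity.}
Let $\sigma\in F[B]$. Choose $m$ with $c([0,u_m])\subset B$. Let $E'\subset\bar E_{a_m}$ be the open set of paths contained in $B$. Truncation retracts both $E'$ and $\bar E_{a_m}$ onto the path of duration zero. So restriction $F[\bar E_{a_m}]\to F[E']$ is bijective, and $s^*\sigma\in F[E']$ extends to a class $\tilde\sigma\in F[\bar E_{a_m}]=F[E_{a_m}]$. The section $\kappa_m$ maps a smaller ball into $E'$. On that ball, $\kappa_m^*\tilde\sigma=\sigma$.

\medskip\noindent\textbf{Step 2: injectivity.}
Let $\sigma\in F[E_{a_m}]$, and suppose that $\kappa_m^*\sigma$ vanishes on a ball around $x$. Take $m'$ large. By Lemma~\ref{lem:product}(3), the point $e=c|_{[u_{m'},u_m]}$ of $E_{a_m}$ is joined to $\kappa_m(x_{m'})$ within a fiber of $s$. So $\sigma$ restricts to zero in $F[\{e\}]$. The transition map is induced by $\bar E_{a_{m'}}\to E_{a_m}$, $h\mapsto h*e$, which sends the path of duration zero to $e$. By Proposition~\ref{prop:generators}, restriction to that path is injective on $F[\bar E_{a_{m'}}]=F[E_{a_{m'}}]$. So $\sigma$ maps to zero there.

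\medskip\noindent\textbf{Step 3.}
The counit is an isomorphism, so $\frakA$ is fully faithful and $\frakB$ is a localization. By Lemmas~\ref{lem:almost} and~\ref{lem:stalk}, the kernel of $\frakB$ consists of the almost zero modules. This gives the equivalence. The maps $N\otimes\frakm\to N$ and $N'\to\frakA\frakB N'$ are almost isomorphisms, so Lemma~\ref{lem:almost} gives
\[
\Hom(\frakB N,\frakB N')\simeq\Hom(N\otimes\frakm,\frakA\frakB N')\simeq\Hom(N\otimes\frakm,N').
\]
This is \eqref{eq:hom}. Since $\frakB$ is essentially surjective, \eqref{eq:hom} shows that it preserves limits. For representable $N$, it shows that $\frakA\frakB N'=\Hom(\frakm,N')$, which identifies the image of $\frakA$.
\end{proof}

\section{The Tamarkin category and completion}
We call $\lambda$ \emph{locally Lipschitz} if each point has a chart on which, for some constant $k$,
\[
\mathrm{dist}(\eta,\lambda_x)\le k\,|x-y|\,|\eta|\qquad\text{for all $x,y$ and all }\eta\in\lambda_y.
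\]
Until Section~\ref{sec:sharp}, we assume that $\lambda$ is locally Lipschitz and that its fibers have nonempty interior. Then $\Omega$ is open, because the vertices of a simplex in $\lambda_x$ can be approximated in nearby fibers. Also $0\notin\Theta_x$ for all $x$, so $\frakm=\frakm(0)$.

A sheaf $F$ is \emph{null over} an open set $W$ if $\MS(F)\cap\Omega|_W=\emptyset$, and \emph{null} if this holds for $W=M$. A module $N$ is null if $\frakB N$ is.

\subsection{Small sheaves}
A compact set is \emph{small} if a neighborhood of it carries a $C^1$ function $t$ with $dt\in\Omega$. Each point has a small compact neighborhood. A sheaf is small if its support is compact and small.

We use the lens criterion \cite[Lemmas 3.2 and 3.3]{GV}, \cite[\S3]{Z2}. Let $\Omega'$ be an open conic set away from the zero section. Then $\MS(F)\cap\Omega'=\emptyset$ if and only if $\Hom(\bK_\Sigma,F)=0$ for all $\Omega'$-lenses $\Sigma$, if and only if $\Gamma_c(M,F\otimes\bK_\Sigma)=0$ for all $(-\Omega')$-lenses $\Sigma$. We need only the following property of lenses. An $\Omega'$-lens is a relatively compact set of the form $\{g_1<0\}\setminus\{g_0<0\}$, where $g_0,g_1$ are $C^1$ functions near $\overline\Sigma$ with $dg_i\in\Omega'$ and $\{g_0<0\}\subset\{g_1<0\}$. So for a $(\pm\Omega)$-lens, $\bK_\Sigma$ is a small object of $\Sh_{\pm\lambda}(M)$.

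\begin{lemma}\label{lem:small}
For $F\in\Sh(M)$ and $W\subset M$ open, the following are equivalent.
\begin{enumerate}
\item[(a)] $F$ is null over $W$.
\item[(b)] $\Hom(B,F)=0$ for every small $B\in\Sh_\lambda(M)$ supported in $W$.
\item[(c)] $\Gamma_c(M,F\otimes B')=0$ for every small $B'\in\Sh_{-\lambda}(M)$ supported in $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the lens criterion, (b) and (c) each imply (a). Assume (a), and let $t$ be a function near the support of $B$ with $dt\in\Omega$. Suppose that $dt(x)\in\MS(\mathcal{H}om(B,F))$ for some $x$. By \cite[Corollary 6.4.5(ii) and Remark 6.2.8(ii)]{KS}, there are sequences $(x_j,\xi_j)\in\MS(F)$ and $(y_j,\eta_j)\in\MS(B)\subset\lambda$ with
\[
x_j,y_j\to x,\qquad\xi_j-\eta_j\to dt(x),\qquad|x_j-y_j|\,|\xi_j|\to0.
\]
The Lipschitz condition gives $\eta_j'\in\lambda_{x_j}$ with $\eta_j'-\eta_j\to0$. Since $\Omega$ is open, $\xi_j-\eta_j'\in\Omega_{x_j}$ for large $j$. Then $\xi_j\in\Omega_{x_j}+\lambda_{x_j}\subset\Omega_{x_j}$, which contradicts (a).

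Thus the graph of $dt$ avoids the microsupport of the compactly supported sheaf $\mathcal{H}om(B,F)$. The microlocal Morse lemma \cite[Corollary 5.4.19]{KS} gives (b). Applying this to $-\lambda$ and $\bD F$ gives (c).
\end{proof}

\subsection{Null modules and long paths}
\begin{proposition}\label{prop:kill}
If $N$ is null, then $N\otimes\frakm\otimes\cA/\frakm(r)=0$ for all $r>0$.
\end{proposition}
\begin{proof}
\textbf{Step 1.}
Let $Q$ be a left module that is acyclic at all objects outside a small compact set $K$. We show that $N\otimes\frakm\otimes Q=0$.

The functor $N'\mapsto N'\otimes\frakm\otimes Q$ preserves colimits and kills almost zero modules. So it factors through $\frakB$. Compose the resulting functor on $\Sh_\lambda(M)$ with $\iota^*$. By (F4), we get a sheaf $Q^\flat$ such that
\[
\Gamma_c(M,\frakB N'\otimes Q^\flat)\simeq N'\otimes\frakm\otimes Q,
\]
and such that $\Gamma_c(M,-\otimes Q^\flat)$ factors through $\iota^*$. For timelike $h$ we have $\iota^*h_!\bK_{(0,d]}=0$, by Lemmas~\ref{lem:criterion} and~\ref{lem:duality}. Hence $Q^\flat\in\Sh_{-\lambda}(M)$, by Lemma~\ref{lem:criterion}.

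If $b\in D$ lies over $y\notin K$, then Proposition~\ref{prop:generators} and \eqref{eq:flat} give
\[
Q^\flat_y=(\frakm\otimes Q)(b)=\colim_mQ(b_m)=0.
\]
For any $y\notin K$, take a backward ray $h\colon[0,d]\to M\setminus K$ ending at $y$, with $\dot h(u_m)\in D$ and $u_m\to d$. Lemma~\ref{lem:criterion} gives $\Gamma([u_m,d],h^*Q^\flat)=Q^\flat_{h(u_m)}=0$. Taking the colimit over $m$, we get $Q^\flat_y=0$. So $Q^\flat$ is small, and Lemma~\ref{lem:small}(c) proves the claim.

\medskip\noindent\textbf{Step 2.}
Fix $a\in D$, lying over $x$. It remains to build the left module $(\cA/\frakm(r))(a,-)$ by finitely many cones from modules as in Step~1.

The metric is complete, so the closed ball of radius $r$ around $x$ is compact. Choose a finite open cover $\{U_i\}$ of this ball and $\epsilon=r/k$, with $k$ an integer, such that the closed $\epsilon$-neighborhood of each $U_i$ is small. The module $(\cA/\frakm)(a,-)$ is concentrated at $a$. So it suffices to treat $(\frakm(\rho)/\frakm(\rho+\epsilon))(a,-)$ for $\rho=0,\epsilon,\dots,r-\epsilon$.

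For $U\subset M$ open, let $P_U(b)\subset P(a,b)$ be the open set of paths of length $>\rho$ whose point at arc length $\rho$ lies in $U$. These sets are stable under appending paths. So
\[
Q_U(b):=C_*\bigl(P_U(b),\,P_U(b)\cap\{\ell>\rho+\epsilon\}\bigr)
\]
is a left module. It vanishes at objects whose distance from $U$ exceeds $\epsilon$. For $U=\bigcup_iU_i$ it equals $(\frakm(\rho)/\frakm(\rho+\epsilon))(a,-)$. By Mayer--Vietoris, this module is a finite colimit of the modules $Q_{U_{i_1}\cap\dots\cap U_{i_p}}$. Step~1 applies to each of them.
\end{proof}

\begin{proposition}\label{prop:limit}
For every module $N$, the module $N_\infty:=\lim_rN\otimes\frakm(r)$ is null.
\end{proposition}
\begin{proof}
Fix $x\in M$. Since $\Omega$ is open, there are coordinates $(z,t)$ centered at $x$ in which all timelike vectors satisfy $\dot t>|\dot z|$. For small $\delta>0$, set
\[
W_\delta:=\{|z|-\delta<t<\delta\}.
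\]
A timelike path that starts in $W_\delta$ stays there until $t$ reaches $\delta$. Fix $\delta$ such that $W_{3\delta}$ is relatively compact in the chart. Choose a continuous $f\colon M\to[0,1]$ which is $0$ on $W_\delta$ and $1$ outside $W_{2\delta}$. For $r>0$, let $\frakn(r)\subset\cA$ be the ideal of chains on $\{\ell_f>r\}$.

\medskip\noindent\textbf{Step 1: the ideals $\frakn(r)$ and $\frakm(r)$ are cofinal.}
Clearly $\ell_f\le\ell$. Each visit of a timelike path to $W_{3\delta}$ has length at most some constant $k_0$. Consider the visits that meet $W_{2\delta}$. Each of them, except possibly the last, crosses from $t=2\delta$ to $t=3\delta$, and so contributes at least some constant $k_1>0$ to $\ell_f$. Hence
\[
\ell\le\ell_f+k_0(\ell_f/k_1+1).
\]
This proves cofinality, and so $N_\infty=\lim_rN\otimes\frakn(r)$.

\medskip\noindent\textbf{Step 2: $\frakB(\frakn(r)(-,b))$ is null over $W_\delta$.}
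By Lemma~\ref{lem:stalk}, this sheaf is $\sh{O_b}$ with $O_b=\{\ell_f>r\}$. Let $B'\in\Sh_{-\lambda}(M)$ have compact support in $W_\delta$. Choose $\delta'<\delta$ with $t<\delta'$ on this support. With $O':=O_b\cap s^{-1}W_\delta$, we have $\sh{O_b}\otimes B'=\sh{O'}\otimes B'$.

A path $h\in O'$ has $\ell_f(h)>0$, so it leaves $W_\delta$. Let $u(h)$ be the first time at which $t(h(u))\ge\delta'$. It depends continuously on $h$, because $\dot t>0$. Put
\[
R(h,\theta):=h|_{[\theta u(h),\,d]}.
\]
The removed piece lies in $W_\delta$, where $f=0$. So $R$ is a homotopy within $O'$, and Lemma~\ref{lem:homotopy} applies to $sR$. By \eqref{eq:factor} and Lemma~\ref{lem:duality}, the identity of $\Gamma_c(M,\sh{O'}\otimes B')$ factors through $\Gamma_c(M,\sh{O'\times\{1\}}\otimes B')$. The latter is zero, because $sR_1$ takes values in $\overline{W_\delta}\cap\{t\ge\delta'\}$. Lemma~\ref{lem:small}(c) proves the claim.

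\medskip\noindent\textbf{Step 3.}
The module $N\otimes\frakn(r)$ is built from the modules $\frakn(r)(-,b)$ by colimits and shifts. The functor $\frakB$ preserves limits and colimits. By (F1), so does the property of being null over $W_\delta$. Hence $\frakB N_\infty$ is null over $W_\delta$. As $x$ was arbitrary, it is null.
\end{proof}

\begin{theorem}\label{thm:complete}
Let $\mathcal N\subset\Sh_\lambda(M)$ be the subcategory of null sheaves, and let $N$ be an $\cA$-module.
\begin{enumerate}
\item $N$ is null if and only if $\widehat N$ is almost zero.
\item $N$ is complete if and only if $\frakB N$ lies in the right orthogonal $\mathcal N^\perp\subset\Sh_\lambda(M)$.
\item $\frakB$ induces an equivalence $\Modac(\cA)\simeq\Sh(M)/\{\text{null sheaves}\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $Z$ be a null module. By \eqref{eq:hom}, extension of scalars and Proposition~\ref{prop:kill},
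\[
\Hom(\frakB Z,\frakB\widehat N)=\lim_r\Hom_{\cA/\frakm(r)}\bigl(Z\otimes\frakm\otimes\cA/\frakm(r),\,N\otimes\cA/\frakm(r)\bigr)=0.
\]
So $\frakB\widehat N\in\mathcal N^\perp$. By Proposition~\ref{prop:limit}, $\frakB N_\infty\in\mathcal N$. Therefore
\[
\frakB N_\infty\to\frakB N\to\frakB\widehat N
\]
is the decomposition triangle of $\frakB N$ with respect to $(\mathcal N,\mathcal N^\perp)$. This proves (1) and (2), and gives $\Modac(\cA)\simeq\mathcal N^\perp\simeq\Sh_\lambda(M)/\mathcal N$.

Let $\mathcal T$ be the localizing subcategory generated by the sheaves $\bK_\Sigma$ of $\Omega$-lenses. It is contained in $\Sh_\lambda(M)$. By the lens criterion, its right orthogonal in $\Sh(M)$ consists of the null sheaves. So both $\Sh_\lambda(M)/\mathcal N$ and $\Sh(M)/\{\text{null sheaves}\}$ are identified with $\mathcal T$. This proves (3).
\end{proof}

\subsection{The Lipschitz condition is needed}\label{sec:sharp}
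\begin{proposition}\label{prop:holder}
For every integer $k\ge2$, there is a cone field on $\bR^2$ which is locally H\"older of exponent $1-1/k$, whose fibers have nonempty interior, and for which Theorem~\ref{thm:complete}(1) fails.
\end{proposition}
\begin{proof}
Let $g(x)=\epsilon\max(1-x^2,0)^k$, with $\epsilon>0$ so small that $|g'|<1/4$. Let $p(x,t)$ be the function
\[
2k\epsilon^{1/k}\,x\,\mathrm{sgn}(t)\,|t|^{1-1/k},
\]
truncated to take values in $[-1/4,1/4]$. Then $p(x,\pm g(x))=\mp g'(x)$. Set
\[
\lambda:=\{\xi\,dx+\tau\,dt\mid\tau\ge0,\ p\tau\le\xi\le(p+1)\tau\}.
\]
The sheaves $\bK_{\{t\ge\pm g\}}$ have microsupport in the boundary $\{\xi=p\tau,\ \tau\ge0\}$ of $\lambda$. So $F:=\bK_{\{-g\le t<g\}}$ is a nonzero null object of $\Sh_\lambda(\bR^2)$ with compact support. By Theorem~\ref{thm:closed}, $N:=\frakA F$ is null and not almost zero.

Put $\phi=t+x/2$. Timelike vectors satisfy $\dot\phi\ge|\dot x|/4$, so the Euclidean length of a timelike path is bounded by a constant times the increase of $\phi$. The module $N$ is acyclic outside a slab $\{|\phi|\le R\}$. It is therefore quasi-isomorphic to its subquotient that is zero outside this slab. For large $r$, the ideal $\frakm(r)$ acts by zero on this subquotient. So $N\to\widehat N\to N\otimes\cA/\frakm(r)$ has a left inverse, and $\widehat N$ is not almost zero.
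\end{proof}

\section{Global version}
We now restore $\bG$ and $X$. In the following lemma, $\lambda$ is as in Theorem~\ref{thm:main}(2).

\begin{lemma}\label{lem:rings}
Let $\cA^\bG\to L$ be a dg functor which is the identity on objects. Suppose that the cone of $\cA^\bG(-,b)\to L(-,b)$ is null for every $b$. Then restriction is an equivalence from the $L$-modules that are saturated and complete to the $\cA^\bG$-modules that are saturated and complete.
\end{lemma}
\begin{proof}
Let $N$ be a saturated and complete $\cA^\bG$-module. By Theorems~\ref{thm:closed} and~\ref{thm:complete}, $\Hom_\cA(Z,N)=0$ for every null module $Z$. Taking homotopy fixed points, the same holds over $\cA^\bG$. So the counit $\Hom_{\cA^\bG}(L,N)\to N$ of the adjunction between restriction and coinduction is an isomorphism. Restriction is conservative. By the triangle identity, the unit is then an isomorphism on every $L$-module whose restriction is saturated and complete.
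\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $X$ be a point. The assignment $(U,b)\mapsto C_*(E_b\cap s^{-1}U)$ is strictly compatible with the action of $\bG$. Hence the adjunction of Theorem~\ref{thm:closed} is $\bG$-equivariant. The subcategories $\mathcal N$, $\mathcal N^\perp$ and $\mathcal T$ depend only on $\lambda$, so they are $\bG$-stable. Equivariant adjunctions and stable semiorthogonal decompositions pass to homotopy fixed points. Thus Theorems~\ref{thm:closed} and~\ref{thm:complete} give (1) and (2). They also identify $\mu_\lambda^\bG(*)$ with the saturated and complete $\cA^\bG$-modules, a subcategory closed under limits.

If $\bG$ preserves the metric, then $L_0^\bG(-,b)$ is the completion of $\cA^\bG(-,b)$. By Proposition~\ref{prop:limit}, Lemma~\ref{lem:rings} applies to $L=L_0^\bG$. This gives (3), and the embedding preserves limits.

For general $X$, write $\Sh(M;U)$ for the quotient of $\Sh(M)$ by the sheaves whose microsupport avoids $U$. The K\"unneth formulas of~\cite{Z2} state that the external product induces equivalences
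\[
\Sh_{T^*X\times\lambda}(X\times M)\simeq\Sh(X)\otimes\Sh_\lambda(M),\qquad\Sh(X\times M;T^*X\times\Omega)\simeq\Sh(X)\otimes\Sh(M;\Omega).
\]
For presentable $\mathcal C$ we have $\Sh(X)\otimes\mathcal C\simeq\Sh(X,\mathcal C)$ \cite{Vol}. The functor $\Sh(X,-)$ commutes with homotopy fixed points, and it preserves fully faithful limit-preserving functors. So the three statements follow from the case of a point.
\end{proof}

\section{Application I: Arbitrary cones and subgroups}\label{sec:flat}
Let $\gamma\subset\bR^n$ be a closed convex cone with nonempty interior and no line. Let $\lambda=\bR^n\times\gamma^\vee$, where $\gamma^\vee=\{\xi\mid\xi\ge0\text{ on }\gamma\}$. Fix $w\in\Int\gamma$ and a linear form $t\in\Int\gamma^\vee$.

Let $\bG\subset\bR^n$ be any subgroup, acting by translations, and choose a dense subgroup $\bH\supset\bG$. Let $L_\gamma^\bG$ be the linear category with object set $\bH$ in which a morphism $x\to y$ is a series
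\[
\sum_{a\in\gamma\cap(y-x+\bG)}k_aT^a,\qquad k_a\in\bK,
\]
with finitely many nonzero terms in each bounded set. Objects that differ by an element of $\bG$ are isomorphic. If $\bG$ is dense we take $\bH=\bG$, and $L_\gamma^\bG$ is equivalent to a commutative Novikov ring $\Lambda$. In that case let $\Lambda_{>r}$ be the ideal of series supported in $\{t>r\}$. Let $\mathfrak I\subset\Lambda$ be the ideal generated by the $T^a$ with $a\in\bG\cap\Int\gamma$.

\begin{theorem}\label{thm:flat}
The category $\mu_\lambda^\bG(T^*X)$ is equivalent to the category of sheaves on $X$ with values in saturated and complete $L_\gamma^\bG$-modules. If $\bG$ is dense, these modules form the category of those almost $\Lambda$-modules $N$, with respect to $\mathfrak I$, for which
\[
N\to\lim_rN\otimes_\Lambda\Lambda/\Lambda_{>r}
\]
is an almost isomorphism.
\end{theorem}
\begin{proof}
Take $D=\bH\times\{w\}$ and the Euclidean metric. A path in $P(x,y)$ is given by its rescaled velocity $\nu\colon[0,1]\to\Int\gamma$ and its inverse duration $q>0$, subject to
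\[
\nu(0)=\nu(1)=w,\qquad\int_0^1\nu=q\,(y-x).
\]
These conditions define a convex set, which is nonempty exactly when $y-x\in\Int\gamma$. So $\cA^\bG\to H^0\cA^\bG$ is a quasi-equivalence, and the target is spanned by the $T^a$ with $a\in\{0\}\cup\Int\gamma$.

The length of a timelike path from $x$ to $y$ is bounded above and below by positive multiples of $t(y-x)$. So the ideals $\frakm(r)$ are cofinal with the ideals $\frakm'(r)$ defined by $t(y-x)>r$. Therefore $L_0^\bG$ is quasi-equivalent to the subcategory of $L_\gamma^\bG$ of series supported in $\{0\}\cup\Int\gamma$. The quotient of $L_\gamma^\bG$ by this subcategory is almost zero. So Lemma~\ref{lem:rings} applies to $L=L_\gamma^\bG$, and the first assertion follows as in the proof of Theorem~\ref{thm:main}.

Let $\bG$ be dense, and let $A=\bK[\bG\cap(\{0\}\cup\Int\gamma)]$. The ideal $\frakm\subset A$ is an increasing union of principal ideals, so $\frakm\otimes_A\Lambda=\mathfrak I$. Hence a $\Lambda$-module $N$ is saturated exactly when $N\simeq\Hom_\Lambda(\mathfrak I,N)$. Such modules form the almost category of $(\Lambda,\mathfrak I)$.

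It remains to compare the two completions. Consider
\[
A/\frakm'(r)\to\Lambda\otimes_AA/\frakm'(r)\to\Lambda/\Lambda_{>r}.
\]
The module $\Lambda/A$ is null, and $A/\frakm'(r)$ is a module over $A/\frakm'(r')$ for every $r'\geq r$. So Proposition~\ref{prop:kill}, cofinality and commutativity show that the first map is an almost isomorphism. The composite is one by inspection, and hence so is the second map. Tensoring it over $\Lambda$ with $N$ and taking the limit over $r$ finishes the proof.
\end{proof}

For $n=1$, the ideals $\Lambda_{>r}$ are cofinal with the principal ideals, and we recover derived $T$-completeness. For round cones, no such description by individual monomials is possible.

\begin{proposition}\label{prop:round}
Let $\gamma\subset\bR^3$ be a round cone and let $\bG=\bR^3$. There is a null $\Lambda$-module $Z$ which is not almost zero and satisfies $\Hom_\Lambda(\Lambda[T^{-a}],Z)=0$ for all $a\in\gamma\setminus\{0\}$. In particular, $Z$ is derived complete with respect to every nonconstant monomial, but it is not complete.
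\end{proposition}
\begin{proof}
Let $a_\theta$, $\theta\in S^1$, generate the boundary rays of $\gamma$. Let $Z_\theta$ be the $T^w$-adic completion of the domain $\Lambda[T^{-a_\theta}]$. The element $T^{a_\theta}$ is invertible on $Z_\theta$ and nilpotent in $\Lambda/\Lambda_{>r}$. So the completion of $Z_\theta$ is almost zero, and $Z_\theta$ is null by Theorem~\ref{thm:complete}(1).

If $a\in\gamma\setminus\bR a_\theta$, then $a+a_\theta\in\Int\gamma$. So a power of $T^a$ is divisible by $T^w$ in $\Lambda[T^{-a_\theta}]$, and $Z_\theta$ is derived $T^a$-complete. Set
\[
Z:=\colim_{J\subset S^1\text{ countable}}\ \prod_{\theta\notin J}Z_\theta.
\]
Null modules are closed under limits and colimits, so $Z$ is null. The colimit is $\aleph_1$-filtered, so it commutes with the countable limit that computes $\Hom_\Lambda(\Lambda[T^{-a}],-)$. Each $a\neq0$ lies on at most one boundary ray. Hence $\Hom_\Lambda(\Lambda[T^{-a}],Z)=0$.

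Finally, $ka_\theta-w\notin\gamma$ for all $k\ge0$, so $T^w$ is nonzero in $\Lambda[T^{-a_\theta}]/T^{2w}$. Thus $T^w\cdot(1)_\theta\ne0$ in $Z$, and $Z$ is not almost zero. By Theorem~\ref{thm:complete}(2), it is not complete.
\end{proof}

\section{Application II: Convex domains in cotangent bundles}
Let $Y$ be a closed manifold. Let $\|\cdot\|\colon TY\to\bR_{\ge0}$ be a locally Lipschitz function which is convex and positively homogeneous on each fiber, and positive off the zero section. It defines the fiberwise convex domain
\[
W:=\{\xi\in T^*Y\mid\xi(v)+\|v\|>0\text{ for all }v\ne0\}.
\]
On $M=Y\times\bR_t$, set $\Omega=\{\tau>0,\ \xi/\tau\in W\}$ and $\lambda=\overline\Omega$. For a dense subgroup $\bG\subset\bR$, the category $\mu_\lambda^\bG(*)$ is the equivariant Tamarkin category of $W$.

Let $\Pi^{<c}(y,y')$ be the space of $C^1$ Moore paths $\beta$ from $y$ to $y'$, of positive duration, with zero velocity at both ends and $\int\|\dot\beta\|<c$. Let $\mathcal R$ be the dg category with object set $Y$ and morphisms
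\[
\mathcal R(y,y'):=\delta_{yy'}\,\bK\cdot\mathrm{id}\oplus\bigoplus_{c\in\bG,\ c>0}C_*\bigl(\Pi^{<c}(y,y')\bigr)\,T^c.
\]
We define almost modules using the ideal $\{c>0\}$, and completion using the ideals $\{c>r\}$.

\begin{theorem}\label{thm:finsler}
There are equivalences $\Sh^\bG_\lambda(Y\times\bR)\simeq\Moda(\mathcal R)$ and $\mu^\bG_\lambda(*)\simeq\Modac(\mathcal R)$.
\end{theorem}
\begin{proof}
The support functions of the fibers of $W$ are locally Lipschitz on $Y$, so $\lambda$ is locally Lipschitz. We have $\Theta=\{\dot t>\|\dot y\|\}$. Take $D=(Y\times\bG)\times\{\partial_t\}$ and a product metric.

A timelike path from $(y,0)$ to $(y',c)$ is given by its projection $\beta\in\Pi^{<c}(y,y')$ and the continuous function $\psi=\dot t-\|\dot\beta\|$ on $[0,d]$. The constraints are
\[
\psi>0,\qquad\psi(0)=\psi(d)=1,\qquad\int\psi=c-\int\|\dot\beta\|.
\]
For fixed $\beta$ they define a convex set. It contains exactly one function of the form $\exp(k\,u(d-u))$ with $k\in\bR$, and $k$ depends continuously on $\beta$. So the projection to $\Pi^{<c}(y,y')$ is a homotopy equivalence. It commutes with concatenation and therefore gives a quasi-equivalence $\cA^\bG\to\mathcal R$.

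Since $Y$ is compact, the length of such a timelike path is bounded above and below by positive multiples of $c$. So the ideals $\frakm(r)$ and $\{c>r\}$ are cofinal. Now apply Theorem~\ref{thm:main}.
\end{proof}

When $Y$ is a point, $\mathcal R$ is quasi-isomorphic to $\bK[\bG\cap\bR_{\ge0}]$, and we are back to the comparison of \cite{Kuw,KZ}.

\end{document}
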